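\documentclass[onecolumn,nofootinbib,prd,10pt]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\usepackage[linktocpage]{hyperref}
\newcommand{\ka}{k_{\rm a}}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Sharp thresholds for axionic instabilities and hairy black holes without angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An axion coupled to the Maxwell field can destabilize a charged black hole. The onset of this instability has so far been located numerically, and the hairy black holes without angular momentum that should accompany it were obtained at linear order. We treat both problems analytically, and prove that

\noindent {\bf (i)} For any axion mass, all Reissner-Nordstr\"om black holes are mode stable if and only if the coupling satisfies $|\ka|\le k_*=\sqrt{3675/2176}\simeq1.2996$. The bound is set by the quadrupolar mode.

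\noindent {\bf (ii)} For a massless axion and small charge, the full tower of thresholds has a closed form. The $n$th overtone of the multipole $l$ turns unstable at $\ka Q/M=s\sqrt{(s^2-1)/[l(l+1)]}$, with $s=l+n+1$.

\noindent {\bf (iii)} All thresholds are monotonic in $Q/M$, and the fundamental ones obey elementary two-sided bounds at every charge. For a massless axion the dipole is the first unstable mode when $Q/M\le0.979$, and the quadrupole overtakes it close to extremality.

\noindent {\bf (iv)} For a massless axion and every $|\ka|>k_*$, the full nonlinear equations have smooth, asymptotically flat black hole solutions with axion hair. They are not static, although both their angular momentum and their horizon angular velocity vanish. For $|\ka|>15/(8\sqrt2)$ there is a second family, with zero angular momentum and a rotating horizon.
\end{abstract}

\maketitle
\tableofcontents

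\section{Introduction}

Axions were proposed as a solution of the strong CP problem~\cite{PQ}, and similar fields are abundant in string compactifications~\cite{Axiverse}. Their coupling to ${\bf E}\cdot{\bf B}$ makes a strong enough electric field unstable~\cite{Ooguri}. Charged black holes (BHs) are a natural place to look for this effect, and in anti-de Sitter space it produces striped horizons~\cite{NOP,Donos}.

The asymptotically flat problem was studied by Bo\v{s}kovi\'c, Brito, Cardoso, Ikeda and Witek~\cite{Boskovic}. They found numerically that a Reissner-Nordstr\"om (RN) BH of mass $M$ and charge $Q$ has a growing mode in the multipole $l\ge1$ once the coupling exceeds
\begin{equation}
\ka\approx\frac MQ\left[1.45+l+(M\mu_S)^{3/2}\right]\,.\label{fit}
\end{equation}
Here $\mu_S$ is the axion mass parameter, and the fit applies to $Q\ll M$ and $M\mu_S\lesssim0.1$. At the threshold they obtained stationary linear perturbations with frame dragging but no angular momentum. They argued that these belong to new BH solutions, whose construction they left open.

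Later work has dealt mostly with rotation and with ringdown. Burrage {\it et al.}~\cite{Burrage} built spinning, equatorially symmetric hairy BHs numerically. At $J/M^2=10^{-3}$ they saw a second branch appear where Eq.~\eqref{fit} predicts. Extremal rotating solutions were studied in Refs.~\cite{Costa,Horowitz}, and Horowitz {\it et al.}~\cite{Horowitz} also found nonspherical near-horizon geometries that branch off the RN throat. Quasinormal modes were computed in Refs.~\cite{DeFelice,Takahashi,Zhao}. Pope, Rohrer and Whiting~\cite{Pope} decoupled the perturbations in theories with an additional, specially coupled dilaton, and proved mode stability in the supersymmetric case. To our knowledge, the range of couplings for which RN is stable has not been determined, and the existence of the nonlinear solutions with $J=0$ has not been proved.

We settle both questions, the second for a massless axion. Along the way we find the exact expression behind Eq.~\eqref{fit}, and we bound the threshold at all charges up to extremality. No numerical integration is used.

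Units are such that $G=c=1$, and the signature is $(-+++)$.

\section{Setup}

We take the Lagrangian of Ref.~\cite{Boskovic} with a purely axionic coupling,
\begin{equation}
{\cal L}=\frac R4-\frac14F^{\mu\nu}F_{\mu\nu}-\frac12\partial^\mu\Psi\partial_\mu\Psi-\frac{\mu_S^2}{2}\Psi^2-\frac{\ka}{2}\Psi\,{}^*\!F^{\mu\nu}F_{\mu\nu}\,,\label{action}
\end{equation}
where ${}^*\!F^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$. The coupling used in Refs.~\cite{Burrage,Horowitz,Takahashi} equals $2\ka$. The field equations are
\begin{subequations}\label{eom}
\begin{align}
(\Box-\mu_S^2)\Psi&=\tfrac12\ka\,{}^*\!F^{\mu\nu}F_{\mu\nu}\,,\qquad
\nabla^\nu F_{\mu\nu}=-2\ka\,{}^*\!F_{\mu\nu}\nabla^\nu\Psi\,,\\
R_{\mu\nu}&=2F_{\mu\rho}F_\nu{}^\rho-\tfrac12g_{\mu\nu}F^{\rho\sigma}F_{\rho\sigma}+2\partial_\mu\Psi\partial_\nu\Psi+\mu_S^2\Psi^2g_{\mu\nu}\,.
\end{align}
\end{subequations}
They are solved by the RN geometry, with $\Psi=0$, $A=(Q/r)dt$ and
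\begin{equation}
ds^2=-fdt^2+\frac{dr^2}{f}+r^2d\Omega^2\,,\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2}\,,\qquad r_\pm=M\pm\sqrt{M^2-Q^2}\,.
\end{equation}
The signs of $\ka$ and $Q$ can be absorbed in $\Psi$ and $A$, so we take $\ka>0$ and $0<Q\le M$. We use throughout
\begin{equation}
z=\frac{r_+}{r}\,,\qquad\eps=\frac{r_-}{r_+}\,,\qquad\hat\mu=\mu_Sr_+\,,\qquad L=l(l+1)\,.
\end{equation}
Then $f=(1-z)(1-\eps z)$, and $Q/M=2\sqrt\eps/(1+\eps)$ increases with $\eps\in(0,1]$.

\section{Instability of Reissner-Nordstr\"om BHs}\label{sec:linear}

\subsection{Perturbative framework}

We call a BH stable if it has no exponentially growing linear mode. Polar perturbations do not couple to the axion and are stable~\cite{Moncrief,Chandra}. So is the $l=0$ axion mode, which obeys the free Klein-Gordon equation. The axial equations for $l\ge1$ were derived in Ref.~\cite{Boskovic} (see also Refs.~\cite{Pope,Takahashi}). A constant change of basis\footnote{In terms of the variables $Z_\pm$ of Ref.~\cite{Boskovic}, $u=(Z_++Z_-)/\sqrt L$ and $v=[(\Lambda+3M)Z_--(\Lambda-3M)Z_+]/[2Q\sqrt{L(L-2)}]$, with $\Lambda^2=9M^2+4Q^2(L-2)$. The variable $\psi$ is unchanged.} brings them to the form
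\begin{equation}
\frac{d^2\bm Z}{dr_*^2}+\left(\omega^2-\frac{f}{r^2}{\bf V}\right)\bm Z=0\,,\qquad\bm Z=(\psi,u,v)\,,\qquad\frac{dr}{dr_*}=f\,.\label{master}
\end{equation}
The three components describe the axion, the electromagnetic (EM) field and the metric, and
\begin{equation}
{\bf V}=L+\frac{\hat\mu^2}{z^2}\,{\rm diag}(1,0,0)
+z\begin{pmatrix}1+\eps&-\gamma&0\\-\gamma&0&-\beta\\0&-\beta&-3(1+\eps)\end{pmatrix}
+\eps z^2\,{\rm diag}(-2,4,4)\,,\label{V}
\end{equation}
\begin{equation}
\gamma=2\ka\sqrt{\eps L}\,,\qquad\beta=2\sqrt{\eps(L-2)}\,.
\end{equation}
For $l=1$ the metric has no dynamical mode, and all terms with $v$ or $\beta$ are dropped, here and below.

The potential in Eq.~\eqref{master} is symmetric and bounded, and its negative part vanishes as $r_*\to\pm\infty$. By the min-max principle, the number of growing modes is the largest dimension of a space of test functions (smooth, with compact support) on which
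\begin{equation}
I[\bm Z]=\int_0^1dz\left(z^2f|\bm Z'|^2+\bm Z^T{\bf V}\bm Z\right)
\end{equation}
is negative definite. In this section a prime denotes $d/dz$. Since $-zf'=(1+\eps)z-2\eps z^2$ and $2f+zf'=2-3(1+\eps)z+4\eps z^2$, an integration by parts gives
\begin{align}
I=\int_0^1dz\,\Big\{&f\left[(z\psi'+\psi)^2+z^2u'^2+(zv'-v)^2\right]+\Big(L+\frac{\hat\mu^2}{z^2}\Big)\psi^2+Lu^2\nonumber\\
&+\left(\sqrt{L-2}\,v-2\sqrt\eps\,zu\right)^2-2\gamma z\psi u\Big\}\,.\label{squares}
\end{align}
Thus $I=I_0-\ka I_1$, with $I_0$ positive definite. Let $k_{ln}$ be the infimum of the couplings for which $I$ is negative definite on some space of dimension $n+1$. The multipole $l$ has more than $n$ growing modes if and only if $\ka>k_{ln}$.

For $\mu_S=0$ and $\eps<1$, the $k_{ln}$ are exactly the couplings at which Eq.~\eqref{master} has a zero mode, that is, a solution with $\omega=0$ which is regular at the horizon and decays at infinity. The zero mode at $k_{l0}$ is unique up to normalization, and its components are positive. These two facts are shown in Appendix~\ref{app:zero}.

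\subsection{Results}

\subsubsection{Monotonicity in the charge}

Write Eq.~\eqref{squares} in terms of $\psi$, $\hat u=\sqrt\eps\,u$ and $v$. The second line becomes independent of $\eps$. The first line is a sum of squares with coefficients proportional to $f$, $f/\eps$, $1$, $1/\eps$ and
\[
\hat\mu^2=\frac{\mu_S^2Q^2}{\eps}=\frac{4\mu_S^2M^2}{(1+\eps)^2}\,.
\]
None of these increases with $\eps$. Hence, at fixed $\mu_SQ$ or at fixed $\mu_SM$,
\begin{equation}
\frac{\partial I}{\partial\eps}\bigg|_{\psi,\hat u,v}\le-\frac{L}{\eps^2}\int_0^1\hat u^2\,dz\,.\label{mono}
\end{equation}
Every threshold $k_{ln}$ is therefore a nonincreasing function of $Q/M$.

\subsubsection{Small charges: the exact spectrum}

Take $\mu_S=0$, and first set $\eps=0$ with $\gamma$ fixed. The variable $v$ decouples. For $(\psi,u)$ we have ${\bf V}=L+z{\bf C}$, with the {\it constant} matrix ${\bf C}=\left(\begin{smallmatrix}1&-\gamma\\-\gamma&0\end{smallmatrix}\right)$. Define $s>1$ by
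\begin{equation}
\gamma^2=s^2(s^2-1)\,.
\end{equation}
The eigenvalues of ${\bf C}$ are $s^2$ and $1-s^2$. The first gives a positive potential. The second gives the Regge-Wheeler equation for a field of ``spin'' $s$, which at $\omega=0$ reads
\begin{equation}
\left[z^2(1-z)Z'\right]'=\left[L+(1-s^2)z\right]Z\,.
\end{equation}
The solution that decays at infinity is $Z=z^l\,{}_2F_1(l+1-s,l+1+s;2l+2;z)$. At the horizon it behaves as $-\ln(1-z)$ times $\Gamma(2l+2)/[\Gamma(l+1-s)\Gamma(l+1+s)]$. It is regular if and only if $s=l+n+1$ with $n=0,1,\dots$, and we call $\gamma_{ln}$ the corresponding value of $\gamma$. The zero modes are polynomials in $1/r$,
\begin{equation}
(\psi,u)=\left(\sqrt{s^2-1},\,s\right)z^l\,{}_2F_1(-n,2l+n+2;2l+2;z)\,.
\end{equation}

To control finite $\eps$, let $I^{(0)}_\gamma[\psi,u]$ be the functional just solved. Dropping the squares that contain $v$ in Eq.~\eqref{squares}, and using $f\ge(1-\eps)(1-z)$, gives $I\ge(1-\eps)I^{(0)}_{\gamma/(1-\eps)}$. Setting $v=0$, and using $f\le1-z$ and $4z^2\le2L$, gives $I\le(1+2\eps)I^{(0)}_{\gamma/(1+2\eps)}$. It follows that $(1-\eps)\gamma_{ln}\le2k_{ln}\sqrt{\eps L}\le(1+2\eps)\gamma_{ln}$. Thus, uniformly in $l$ and $n$,
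\begin{equation}
k_{ln}=\frac MQ\,(l+n+1)\sqrt{\frac{(l+n)(l+n+2)}{l(l+1)}}\,\left[1+{\cal O}\!\left(\frac{Q^2}{M^2}\right)\right]\,.\label{spectrum}
\end{equation}
For the fundamental modes $k_{l0}Q/M\to\sqrt{(l+1)(l+2)}=2.449,\,3.464,\,4.472,\dots$. This is the origin of the term $1.45+l$ in Eq.~\eqref{fit}.

\subsubsection{Bounds for arbitrary charge and axion mass}

We now show that, for all $0<\eps\le1$ and all $\mu_S$,
\begin{equation}
(n_1+\hat\mu^2)\left(n_2-\frac{\beta^2}{n_3}\right)\le4L\eps\,k_{l0}^2\le\left(\bar n_1+\frac{2l+2}{2l-1}\hat\mu^2\right)\left(\bar n_2-\frac{\beta^2}{\bar n_3}\right)\,,\label{bounds}
\end{equation}
where, with $\eta=\frac14(1-\sqrt{1-\eps})^2$,
\begin{subequations}
\begin{align}
n_1&=(l+1)^2-(l+\tfrac12)\eps-\eta\,,&\bar n_1&=(l+1)^2-\frac{(l+1)^2}{2l+3}\,\eps\,,\\
n_2&=l(l+2)-(l-\tfrac92)\eps-\eta\,,&\bar n_2&=l(l+2)+\frac{8+8l-l^2}{2l+3}\,\eps\,,\\
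n_3&=(l-1)(l+3)-(l-\tfrac32)\eps-\eta\,,&\bar n_3&=(l-1)(l+3)-\frac{(l-1)^2}{2l+3}\,\eps\,.
\end{align}
\end{subequations}
Denote by ${\bf N}(a_1,a_2,a_3)$ the symmetric tridiagonal matrix with diagonal entries $a_i>0$ and off-diagonal entries $-\gamma$, $-\beta$. It is nonnegative if and only if $\gamma^2\le a_1(a_2-\beta^2/a_3)$.

For the upper bound take $\bm Z=z^l\bm c$, with $\bm c$ constant. This function can be cut off at both ends at arbitrarily small cost (Appendix~\ref{app:zero}). Direct integration gives
\[
(2l+2)\,I=\bm c^T{\bf N}\Big(\bar n_1+\frac{2l+2}{2l-1}\hat\mu^2,\bar n_2,\bar n_3\Big)\bm c\,,
\]
and the bound follows.

For the lower bound we use an $S$-deformation~\cite{IK,KT}. Set $\bm Z=w\,\bm\zeta$, with
\begin{equation}
w=\frac{z^l}{\sqrt{1-\eps z}}\,.
\end{equation}
This function interpolates between the zero mode found above and the marginal behavior in an extremal throat. It satisfies
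\begin{equation}
\frac{(z^2fw')'}{w}=L-\left[l(l+2)+(L-1)\eps\right]z+\left(l^2+2l-\tfrac32\right)\eps z^2+z\,\frac{\eps^2z(1-z)}{4(1-\eps z)}\,,
\end{equation}
and the last fraction is at most $\eta$ for $0<z<1$. Integrating by parts,
\begin{equation}
I=\int_0^1dz\,w^2\left[z^2f|\bm\zeta'|^2+z\,\bm\zeta^T{\bf N}(a_1,a_2,a_3)\bm\zeta\right]\,,\qquad z{\bf N}={\bf V}-\frac{(z^2fw')'}{w}\,.
\end{equation}
With $x=\eps(1-z)$, the diagonal entries obey
\begin{equation}
a_1\ge n_1+\frac{\hat\mu^2}{z^3}+\left(l^2+2l+\tfrac12\right)x\,,\qquad a_{2,3}\ge n_{2,3}+\left(l^2+2l-\tfrac{11}2\right)x\,.
\end{equation}
For $l\ge2$ the coefficients of $x$ are positive, so ${\bf N}\ge{\bf N}(n_1+\hat\mu^2,n_2,n_3)$ and the bound follows. For $l=1$ the matrix is $2\times2$, and it is enough to show that $a_1a_2\ge(n_1+\hat\mu^2)n_2$. The part without $\hat\mu$ satisfies
\[
(n_1+\tfrac72x)(n_2-\tfrac52x)-n_1n_2=x\left(\tfrac12+16\eps-\eta-\tfrac{35}4x\right)\ge0\,,
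\]
and the mass term is handled by $n_2-\frac52x\ge n_2z\ge n_2z^3$. This proves Eq.~\eqref{bounds}.

Table~\ref{tab} evaluates the bounds for the massless dipole. They also fix the dependence on the axion mass. In the limit $Q/M\to0$ they become
\begin{equation}
1+\frac{4(M\mu_S)^2}{(l+1)^2}\le\frac{(k_{l0}Q/M)^2}{(l+1)(l+2)}\le1+\frac{8(M\mu_S)^2}{(l+1)(2l-1)}\,.
\end{equation}
The leading mass correction is thus of order $(M\mu_S)^2$, and the exponent $3/2$ in Eq.~\eqref{fit} is an effective one.

\begin{table}[htb]
\begin{tabular}{c|cccc}
\hline\hline
$Q/M$&$0.1$&$0.6$&$0.8$&$0.96$\\\hline
lower bound&$24.457$&$3.822$&$2.647$&$1.852$\\
upper bound&$24.459$&$3.830$&$2.670$&$1.923$\\
\hline\hline
\end{tabular}
\caption{The bounds~\eqref{bounds} on $k_{10}$ for $\mu_S=0$, rounded outwards.\label{tab}}
\end{table}

\subsubsection{Extremal BHs and the sharp stability bound}

At $\eps=1$ we have $(n_1,n_2,n_3)=(L+\frac14,L+\frac{17}4,L-\frac74)$, and the lower bound reads $k_{l0}\ge K_l$, with
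\begin{equation}
K_l^2=\frac{(4L-3)^2\,\left(4L+1+4\mu_S^2Q^2\right)}{64L\,(4L-7)}\,.\label{K}
\end{equation}
This bound is attained. At $\eps=1$ the matrix ${\bf N}(n_1+\hat\mu^2,n_2,n_3)$ equals ${\bf V}(1)+\frac14$. For $\ka>K_l$ it has a unit eigenvector $\bm c$ with negative eigenvalue $-\kappa^2$, so the Breitenlohner-Freedman bound of the AdS$_2$ throat is violated. That such a violation destabilizes the full BH is a known mechanism~\cite{Durkee,Hollands}, and here it can be checked directly. Let $\tau=-\ln(1-z)$ and $\bm Z=e^{\tau/2}\chi(\tau-\tau_0)\,\bm c$, with $\chi$ of compact support. Then
\begin{equation}
\lim_{\tau_0\to\infty}I=\int d\tau\left[(d\chi/d\tau)^2-\kappa^2\chi^2\right]\,,
\end{equation}
which is negative if $\chi$ is wide enough. Different choices of $\tau_0$ give any number of test functions with $I<0$ and disjoint supports. Finitely many of them still have $I<0$ when $\eps$ is close to $1$. Together with Eq.~\eqref{mono}, this shows that at fixed $\mu_SQ$, and for every $n$,
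\begin{equation}
k_{ln}\ge K_l\quad\text{for all }M\ge Q\,,\qquad\lim_{M\to Q}k_{ln}=k_{ln}\big|_{M=Q}=K_l\,.\label{extremal}
\end{equation}

The $K_l$ increase with $\mu_SQ$. For $\mu_S=0$,
\begin{equation}
K_1^2=\frac{225}{128}\simeq1.758\,,\qquad K_2^2=\frac{3675}{2176}\simeq1.689\,,\qquad K_l^2>\frac L4\ge3\quad(l\ge3)\,.
\end{equation}
We conclude that, for any value of $\mu_S$, {\it all RN BHs are stable if and only if}
\begin{equation}
|\ka|\le k_*=\sqrt{\frac{3675}{2176}}\simeq1.2996\,.\label{kstar}
\end{equation}
Indeed, above this value every charge with $\mu_S^2Q^2<\frac{25}4(\ka^2/k_*^2-1)$ gives an unstable BH close enough to extremality. The extremal one has infinitely many growing quadrupolar modes.

As a check, for $l\ge2$ the matrix ${\bf V}(1)$ itself is singular at $4\ka^2=L+\mu_S^2Q^2$. This is the condition found in Ref.~\cite{Horowitz} for new near-horizon geometries to branch off, if their multipole label is identified with $l+1$. It is met before the instability sets in: for $l=2$ and $\mu_S=0$ it gives $\ka^2=3/2<k_*^2$.

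\subsubsection{The first unstable multipole}

Take $\mu_S=0$. Equation~\eqref{squares} gives $I\ge0$ for $\gamma\le L$, so $\eps k_{l0}^2\ge L/4\ge3$ for $l\ge3$. The upper bounds in Eq.~\eqref{bounds} give
\[
\eps k_{10}^2\le\frac32\Big(1-\frac\eps5\Big)(1+\eps)\le\frac{12}5\,,\qquad
\eps k_{20}^2\le\frac38\Big(1-\frac\eps7\Big)\Big(8+\frac{20\eps}7-\frac{16\eps}{5-\eps/7}\Big)<3\,.
\]
Therefore, at every charge,
\begin{equation}
\max(k_{10},k_{20})<k_{l0}\qquad\text{for all }l\ge3\,.\label{order}
\end{equation}
For $\eps\le2/3$ the first bound gives $\eps k_{10}^2\le13/6$. The lower bound on $\eps k_{20}^2$ is a product of two decreasing factors, and at $\eps=2/3$ it still exceeds $2.2$. Hence the dipole is the first mode to become unstable whenever $Q/M\le2\sqrt6/5\simeq0.9798$. Since $K_2<K_1$, Eq.~\eqref{extremal} shows that the quadrupole comes first close to extremality.

\section{New black hole solutions}\label{sec:new}

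\subsection{Stationary field equations}

From now on $\mu_S=0$. Let $y=\cos\theta$, $\sigma=1-y^2$ and $\Delta=r^2f$, and consider the Weyl-Papapetrou ansatz
\begin{align}
ds^2&=-e^{-2U}f\,dt^2+X(d\varphi-Wdt)^2+e^{2\nu-2U}\left(\frac{dr^2}f+r^2d\theta^2\right)\,,\qquad X=e^{2U}r^2\sigma\,,\label{ansatz}\\
A&=A_t\,dt+B\,d\varphi\,.\nonumber
\end{align}
All functions depend on $(r,y)$. The constant $M>Q$ in $f$ is now just a parameter. For one-forms in the $(r,y)$ plane define
\begin{equation}
\alpha\cdot\alpha'=\Delta\alpha_r\alpha'_r+\sigma\alpha_y\alpha'_y\,,\qquad
\nabla\!\cdot\alpha=\partial_r(\Delta\alpha_r)+\partial_y(\sigma\alpha_y)\,,\qquad
\star\alpha=\sigma\alpha_y\,dr-\Delta\alpha_r\,dy\,.
\end{equation}
We follow the standard reduction of the Einstein-Maxwell equations~\cite{CCH,Weinstein}; see Ref.~\cite{Galtsov} for a dilaton-axion version. The trace of the $(t,\varphi)$ block of Einstein's equations requires $\rho=\sqrt{\Delta\sigma}$ to be harmonic on the orbit space, and the ansatz satisfies this identically. The function $\nu$ is obtained last, by quadrature. The other equations follow from the reduced Lagrangian
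\begin{equation}
\frac{|dX|^2}{8X^2}-\frac{X^2|dW|^2}{8\rho^2}+\frac{|dB|^2}{2X}-\frac{X|dA_t+WdB|^2}{2\rho^2}+\frac{|d\Psi|^2}2+2\ka\Psi\left(\partial_rA_t\,\partial_yB-\partial_yA_t\,\partial_rB\right)\,.
\end{equation}
The equations for $A_t$ and $W$ are solved by introducing potentials $E$ and $Y$,
\begin{equation}
dA_t+WdB=-\frac{\star\cE}X\,,\qquad dW=\frac{\star\Theta}{X^2}\,,\qquad\cE=dE-2\ka\Psi\,dB\,,\qquad\Theta=dY-4B\,dE\,.\label{dual}
\end{equation}
The equations for $X$, $\Psi$ and $B$, and the integrability conditions of Eq.~\eqref{dual}, are then
\begin{subequations}\label{hm}
\begin{align}
\nabla\!\cdot d\ln X&=-\frac{2(|dB|^2+|\cE|^2)}X-\frac{|\Theta|^2}{X^2}\,,\qquad
\nabla\!\cdot d\Psi=-2\ka\frac{dB\cdot\cE}X\,,\\
\nabla\!\cdot\frac{dB}X&=2\ka\frac{d\Psi\cdot\cE}X-\frac{\Theta\cdot\cE}{X^2}\,,\qquad
\nabla\!\cdot\frac{\cE}X=\frac{\Theta\cdot dB}{X^2}\,,\qquad
\nabla\!\cdot\frac{\Theta}{X^2}=0\,.
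\end{align}
\end{subequations}
These describe an axisymmetric harmonic map from flat three-space into the metric
\begin{equation}
T=\frac{dX^2+\Theta^2}{4X^2}+\frac{dB^2+\cE^2}X+d\Psi^2\,.\label{target}
\end{equation}
The RN solution is $E=Qy$, $U=\Psi=B=Y=0$. Linearizing around it with
\begin{equation}
\Psi=\frac{\psi}{r}P_l(y)\,,\qquad B=-\frac{u}{\sqrt L}\,\sigma\frac{dP_l}{dy}\,,\qquad Y=\frac{2rv}{\sqrt{L(L-2)}}\,\sigma^2\frac{d^2P_l}{dy^2}\label{modes}
\end{equation}
(and $Y=0$ for $l=1$) reproduces Eq.~\eqref{master} at $\omega=0$.

Equations~\eqref{hm} are compatible with two parity assignments under $y\to-y$:
\begin{equation}
\text{class 1: }\ U,B\text{ even},\ \ \Psi,E,Y\text{ odd}\,;\qquad\quad
\text{class 2: }\ U,\Psi,Y\text{ even},\ \ B,E\text{ odd}\,.\label{classes}
\end{equation}
Class 1 contains the modes~\eqref{modes} with odd $l$, and class 2 those with even $l$. By Eq.~\eqref{order}, at $\ka=k_{j0}$ class $j$ contains exactly one of these zero modes, whatever the charge.

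\subsection{Two families with zero angular momentum}

Let $j=1$ or $2$, and fix any coupling $\ka>K_j$, where $K_1=15/(8\sqrt2)$ and $K_2=k_*$. In Appendices~\ref{app:bif} and~\ref{app:reg} we prove the following.

{\it There is a unique $\eps_j\in(0,1)$ with $k_{j0}(\eps_j)=\ka$. A one-parameter family of solutions of the nonlinear equations~\eqref{eom}, of class $j$ and with this value of $\ka$, branches off each RN BH with $\eps=\eps_j$. For all sufficiently small amplitudes $\lambda$, the solution is asymptotically flat, and it is smooth on and outside a nondegenerate Killing horizon of spherical topology. It has no conical singularities and no magnetic charge. Its axion field is $\Psi=\lambda\,\psi(r)P_j(\cos\theta)/r+{\cal O}(\lambda^2)$, where $(\psi,u,v)$ is the positive zero mode.}

The construction has $Y=0$ and $E=\pm Q$ on the two halves of the axis, and $B$, $E-Qy$ of order $r^{-1/2}$ or smaller at large $r$. The electric charge is thus $\frac12\lim\int\cE_y\,dy=Q$, and the Komar angular momentum is
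\begin{equation}
J=-\frac18\lim_{r\to\infty}\int_{-1}^1\Theta_y\,dy=\frac12\lim_{r\to\infty}\int_{-1}^1B\,\partial_yE\,dy=0\,.
\end{equation}
This holds exactly in $\lambda$. On the other hand, Eqs.~\eqref{dual} and~\eqref{modes} show that $W\neq0$ already at order $\lambda$. The ratio $g_{t\varphi}/g_{tt}$, which vanishes on the axis, is then not constant, and $\partial_t$ is not hypersurface orthogonal.

For the dipolar family, integrating $\partial_rW=\sigma\Theta_y/X^2$ gives the horizon angular velocity
\begin{equation}
\Omega_H=-2\sqrt2\,\lambda\,Q\int_{r_+}^\infty\frac{u}{r^4}\,dr+{\cal O}(\lambda^2)\,.
\end{equation}
Since $u>0$, the horizon rotates although $J=0$.

For the quadrupolar family $W$ is odd in $y$, so the two hemispheres are dragged in opposite senses. As $W$ is constant on the horizon, $\Omega_H=0$ exactly. In Einstein-Maxwell theory, a stationary BH with a nonrotating, nondegenerate horizon must be static~\cite{Sudarsky}. With a massless axion this statement therefore fails for every $|\ka|>k_*$. Nonstatic BHs with nonrotating horizons have been found in other theories, perturbatively~\cite{Brodbeck} or numerically~\cite{KKN,KN}. The quadrupolar family lies outside the symmetry class explored in Ref.~\cite{Burrage}.

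\section{Discussion}

We have determined which of the theories~\eqref{action} contain an unstable RN BH. In terms of the canonical photon coupling and the reduced Planck mass, Eq.~\eqref{kstar} reads $|g_{a\gamma\gamma}|M_{\rm Pl}\le\sqrt2\,k_*\simeq1.838$. The bound cannot be inferred from the small-charge regime, because the leading multipole changes on the way to extremality. For a massless axion, the same number marks the existence of the quadrupolar family: whenever the theory has an unstable RN BH, it also has hairy BHs with $J=0$. This confirms the expectation of Ref.~\cite{Boskovic} that the fundamental dipolar and quadrupolar zero modes extend to nonlinear solutions.

Several questions remain. At intermediate charges we have bounds on the thresholds, and no closed form. The nonlinear solutions are constructed for $\mu_S=0$ and small amplitude. We have not studied their stability, so we have not shown that they are the end state of the instability.

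\appendix

\section{Zero modes}\label{app:zero}

Take $\mu_S=0$ and $\eps<1$, and let ${\cal H}$ be the space of functions with
\[
\|\bm Z\|^2=\int_0^1dz\left[z^2(1-z)|\bm Z'|^2+|\bm Z|^2\right]<\infty\,.
\]
Test functions are dense in ${\cal H}$. Near $z=0$ one uses an ordinary cutoff. Near $z=1$ the norm is the $H^1$ norm of a radial function on a disk, with radius $\sqrt{1-z}$, and one uses a logarithmic cutoff. The same cutoffs apply to the trial function $z^l\bm c$ for any $\hat\mu$ and any $\eps\le1$.

By Eq.~\eqref{squares}, $I_0$ is equivalent to $\|\bm Z\|^2$. The form $I_1\propto\int z\psi u\,dz$ is compact: Rellich's theorem applies on $z\ge z_0$, and the rest is bounded by a multiple of $z_0\|\bm Z\|^2$. The numbers $1/k_{ln}$ are therefore the positive eigenvalues of a compact self-adjoint operator, and they depend continuously on $\eps$. The eigenfunctions are the solutions of $(z^2f\bm Z')'={\bf V}\bm Z$ in ${\cal H}$.

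Both endpoints are regular singular points. The local solutions behave as $1$ or $\ln(1-z)$ at the horizon, and as $z^l$ or $z^{-l-1}$ at infinity. A finite norm selects $\bm Z=z^l\times$(a function analytic on $[0,1]$). All of this holds also at $\eps=0$, with $\gamma$ in place of $\ka$.

At $\ka=k_{l0}$ we have $I\ge0$, and the zero modes are the minimizers. The off-diagonal entries of ${\bf V}$ are nonpositive, so replacing each component by its absolute value gives another minimizer. Each component of the latter is a nonnegative supersolution of a scalar equation. By the strong maximum principle it is either positive on $(0,1)$ or identically zero. In the second case its own equation forces the neighboring components to vanish, and then $\bm Z=0$. So no component of a zero mode vanishes anywhere in $(0,1)$. Two independent zero modes could be combined to violate this. The zero mode is therefore unique, and can be chosen positive.

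\section{Existence of the nonlinear branches}\label{app:bif}

We use the Crandall-Rabinowitz theorem~\cite{CR}. Let ${\cal F}(k,\bm\phi)$ be a smooth map between Banach spaces, with ${\cal F}(k,0)=0$. Suppose that $\partial_\phi{\cal F}(k_0,0)$ is Fredholm of index zero, that its kernel is spanned by $\bm\phi_0\neq0$, and that $\partial_k\partial_\phi{\cal F}(k_0,0)\bm\phi_0$ is not in its range. Then there is a smooth curve of zeros $k=k(\lambda)$, $\bm\phi=\lambda\bm\phi_0+{\cal O}(\lambda^2)$, with $k(0)=k_0$. The curve comes from the implicit function theorem applied to ${\cal F}/\lambda$, so it depends smoothly on further parameters. Bifurcation from a known BH, with the axis handled by lifting to higher dimensions, was used for scalar hair on Kerr in Ref.~\cite{CSR}.

\subsection{Regular form of the equations}

Fix the scale $r_+$ and set $r=M+\sqrt{M^2-Q^2}\cosh\xi$. Then $\alpha\cdot\alpha'=\alpha_\xi\alpha'_\xi+\alpha_\theta\alpha'_\theta$. Let $C^m_p$ be the space of functions $\phi(\xi,\theta)$, even in both variables and $2\pi$-periodic in $\theta$, such that $(\cosh\xi)^p\phi$ has finite H\"older norm $C^{m,1/2}(\mathbb R^2)$. By evenness, $\coth\xi\,\partial_\xi$ and $\partial_y=-(\sin\theta)^{-1}\partial_\theta$ are bounded maps $C^2_p\to C^0_p$. We write
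\begin{equation}
B=r\sigma\tilde B\,,\qquad E=Qy+r\sigma\tilde E\,,\qquad Y=r^2\sigma^2\tilde Y\,,
\end{equation}
and take as unknown
\[
\bm\phi=(U,\Psi,\tilde B,\tilde E,\tilde Y)\in{\cal X}^2\,,\qquad{\cal X}^m=(C^m_{3/4})^2\times(C^m_{3/2})^3\,,
\]
restricted to the parity class $j$. Define $d_q\phi=(r\sigma)^{-q}d[(r\sigma)^q\phi]$ and $\nabla_q\!\cdot\alpha=r^q\nabla\!\cdot(r^{-q}\alpha)$. With $\alpha_0=Q\,dy/(r\sigma)$, let
\begin{equation}
\alpha_B=\frac{dB}{r\sigma}=d_1\tilde B\,,\quad
\alpha_E=\frac{\cE}{r\sigma}=\alpha_0+d_1\tilde E-2\ka\Psi\alpha_B\,,\quad
\alpha_Y=\frac{\Theta}{r^2\sigma^2}=d_2\tilde Y-4\tilde B(\alpha_0+d_1\tilde E)\,.
\end{equation}
Equations~\eqref{hm} become
\begin{subequations}\label{reg}
\begin{align}
\nabla\!\cdot dU&=Q^2/r^2-\sigma e^{-2U}(|\alpha_B|^2+|\alpha_E|^2)-\tfrac12\sigma^2e^{-4U}|\alpha_Y|^2\,,\\
\nabla\!\cdot d\Psi&=-2\ka\,\sigma e^{-2U}\alpha_B\cdot\alpha_E\,,\\
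\nabla_1\!\cdot\alpha_B&=2\,dU\cdot\alpha_B+2\ka\,d\Psi\cdot\alpha_E-\sigma e^{-2U}\alpha_Y\cdot\alpha_E\,,\\
\nabla_1\!\cdot\alpha_E&=2\,dU\cdot\alpha_E+\sigma e^{-2U}\alpha_Y\cdot\alpha_B\,,\\
\nabla_2\!\cdot\alpha_Y&=4\,dU\cdot\alpha_Y\,.
\end{align}
\end{subequations}
Let ${\cal F}(\ka,\eps,\bm\phi)$ be the left-hand sides minus the right-hand sides.

Each $\alpha$ has the form $\alpha_1d\xi+\alpha_2\,dy/\sigma$, where $\alpha_{1,2}$ are polynomials in the unknowns and their first $(\xi,\theta)$ derivatives, with smooth bounded coefficients. Hence the products
\[
\sigma\,\alpha\cdot\alpha'=\sigma\alpha_1\alpha_1'+\alpha_2\alpha_2'\,,\qquad d\phi\cdot\alpha=\alpha_1\partial_\xi\phi+\alpha_2\partial_y\phi
\]
are regular on the axis. The divergences are evaluated with the Leibniz rule, $\nabla_q\!\cdot\alpha_0=0$, and
\begin{equation}
\nabla_q\!\cdot d_q\phi={\cal D}_q\phi+{\cal O}(1/r)\,\phi\,,\qquad
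{\cal D}_q=\partial_\xi^2+\coth\xi\,\partial_\xi+\partial_\theta^2+(2q+1)\cot\theta\,\partial_\theta-q(q+1)\,.
\end{equation}
The first two equations clearly have the required decay. In the last three, every term contains $\tilde B$, $\tilde E$ or $\tilde Y$, except for $Q\,\partial_y\Psi/r$ and $Q\,\partial_yU/r$, which are ${\cal O}(r^{-7/4})$. Therefore ${\cal F}$ maps ${\cal X}^2$ to ${\cal X}^0$. It is smooth in all its arguments, because it is built from bounded multilinear maps and $e^{-2U}$. Since $\sigma|\alpha_0|^2=Q^2/r^2$, we have ${\cal F}(\ka,\eps,0)=0$.

\subsection{The linearized operator}

The operator ${\cal D}_q+q(q+1)$ is the Laplacian of $\mathbb H^2\times S^{2q+2}$, acting on rotationally invariant functions. For $0<p<q+1$ there is a barrier,
\[
{\cal D}_q(\cosh\xi)^{-p}\le-(q+p)(q+1-p)(\cosh\xi)^{-p}\,.
\]
Solving on an exhausting sequence of domains, with the maximum principle and the Schauder estimates, shows that ${\cal D}_q:C^2_p\to C^0_p$ is an isomorphism. This covers our five unknowns, for which $q=0,0,1,1,2$.

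Besides the ${\cal D}_q$, the linearization of ${\cal F}$ contains the terms $\partial_y\Psi/r$, $\partial_yU/r$ and $\partial_y\tilde B/r$, in the third, fourth and fifth equation respectively. They are strictly triangular, so they preserve invertibility. All other terms have at most one $(\xi,\theta)$ derivative and gain at least one power of $1/r$, so they are compact. The linearization is thus Fredholm of index zero.

Its kernel splits into a polar part $(U,\tilde E)$ and an axial part $(\Psi,\tilde B,\tilde Y)$. For the polar part, project on $U=U_lP_l$ and $E-Qy=E_l\,\sigma\,dP_l/dy$. This gives
\[
\partial_r(\Delta\partial_rU_l)=\Big(L+\frac{2Q^2}{r^2}\Big)U_l+\frac{2QL}{r^2}E_l\,,\qquad
\partial_r(f\partial_rE_l)=\frac{LE_l+2QU_l}{r^2}\,,
\]
where $E_l$ and its equation are absent for $l=0$. Multiply by $U_l$ and $LE_l$ and integrate. The boundary terms vanish, and
\[
\int_{r_+}^\infty dr\left[\Delta(\partial_rU_l)^2+Lf(\partial_rE_l)^2+\frac{(LE_l+2QU_l)^2}{r^2}+\Big(L-\frac{2Q^2}{r^2}\Big)U_l^2\right]=0\,.
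\]
For $l\ge1$ we have $L>2Q^2/r^2$. For $l=0$ the last two terms add up to $2Q^2U_0^2/r^2$. The polar kernel is therefore trivial.

For the axial part, project on the modes~\eqref{modes}. The $l=0$ component obeys ${\cal D}_0\Psi=0$ and vanishes. For $l\ge1$ the weights give $\psi={\cal O}(z^{-1/4})$ and $u,v={\cal O}(z^{1/2})$, so $\bm Z$ lies in ${\cal H}$ and is a zero mode. Conversely, a zero mode has $\Psi,\tilde B,\tilde Y={\cal O}(r^{-l-1})$ and lies in ${\cal X}^2$. By Eq.~\eqref{order} and Appendix~\ref{app:zero}, the kernel at $\ka=k_{j0}$ is one dimensional.

Finally, suppose that $\partial_k\partial_\phi{\cal F}\,\bm\phi_0$ were in the range. Projecting on the axial multipole $l=j$ would give a solution $\bm Z_1\in{\cal H}$ of $(z^2f\bm Z_1')'-{\bf V}\bm Z_1=(\partial{\bf V}/\partial\ka)\bm Z_0$, with $\bm Z_0$ the zero mode. Multiplying by $\bm Z_0$ and integrating gives $\int z\psi u\,dz=0$, which contradicts positivity.

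\subsection{Solutions at fixed coupling}

Near any $\eps\in(0,1)$ the theorem now gives solutions with $\ka=k(\eps,\lambda)$, where $k$ is smooth and $k(\eps,0)=k_{j0}(\eps)$. In particular $k_{j0}$ is smooth.

Evaluate $I$ at $\ka=k_{j0}(\eps)$ on the fixed functions $(\psi,\hat u,v)$ of the zero mode at $\eps_0$. The result is nonnegative and vanishes at $\eps=\eps_0$. Its derivative vanishes there, so
\[
I_1\,\frac{dk_{j0}}{d\eps}=\frac{\partial I}{\partial\eps}<0\,,
\]
by Eq.~\eqref{mono}. Since $I_1>0$, we get $dk_{j0}/d\eps<0$. By Eqs.~\eqref{spectrum} and~\eqref{extremal}, $k_{j0}$ then maps $(0,1)$ bijectively onto $(K_j,\infty)$. For each $\ka>K_j$, the equation $k(\eps,\lambda)=\ka$ can be solved for $\eps=\eps(\lambda)$, with $\eps(0)=\eps_j$.

These solutions are smooth. Count $\partial_y$ as a second derivative. Apart from ${\cal D}_q$, each of Eqs.~\eqref{reg} contains second derivatives only of unknowns that come earlier in the list $(U,\Psi,\tilde B,\tilde E,\tilde Y)$. Applying the Schauder estimates in that order improves ${\cal X}^m$ to ${\cal X}^{m+1}$, for every $m\ge2$. Being smooth and even in $\xi$ and $\theta$, the unknowns are smooth functions of $(r,y)$ on $r\ge r_+$, $|y|\le1$.

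\section{Regularity of the spacetime}\label{app:reg}

Equation~\eqref{dual} reads
\[
dW=\frac{e^{-4U}}{r^2}\star\alpha_Y\,,\qquad d\Phi=B\,dW-\frac{e^{-2U}}r\star\alpha_E\,,\qquad\Phi=A_t+WB\,.
\]
The right-hand sides are closed by Eqs.~\eqref{hm}. They are smooth in $(r,y)$, and their $dy$ components carry a factor $\Delta$. So $W$ and $\Phi$ are smooth, and take constant values $\Omega_H$ and $\Phi_H$ at $r=r_+$. The integration constants can be chosen so that $W={\cal O}(r^{-5/2})$ and $A_t=Q/r+{\cal O}(r^{-3/2})$.

It remains to find $\nu$. Let $S$ be the pullback of the metric~\eqref{target} minus its value for RN. The remaining Einstein equations~\cite{CCH,Weinstein}, written in the conformal coordinates $(\xi,\theta)$, are
\begin{subequations}
\begin{align}
(\partial_\xi\nu-i\partial_\theta\nu)(\coth\xi-i\cot\theta)&=S_{\xi\xi}-S_{\theta\theta}-2iS_{\xi\theta}\,,\label{nu1}\\
(\partial_\xi^2+\partial_\theta^2)\nu&=-S_{\xi\xi}-S_{\theta\theta}\,.\label{nu2}
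\end{align}
\end{subequations}
The stress tensor of a harmonic map is conserved. This makes Eq.~\eqref{nu1} integrable and Eq.~\eqref{nu2} a consequence of it. Explicitly,
\[
S=dU^2+2\,dU\Big(\frac{dr}r+\cot\theta\,d\theta\Big)+\frac{\sigma^2}4e^{-4U}\alpha_Y^2+\sigma e^{-2U}(\alpha_B^2+\alpha_E^2)-\sigma\alpha_0^2+d\Psi^2\,.
\]
All components are smooth and ${\cal O}(r^{-3/4})$, except for the term $\cot\theta\,\partial_\xi U$ in $S_{\xi\theta}$. Equation~\eqref{nu1} then gives $|d\nu|\le Cr^{-3/4}$ everywhere, so we can choose $\nu={\cal O}(r^{-3/4})$ uniformly in $\theta$.

Multiply Eq.~\eqref{nu1} by $\sinh\xi\sin\theta$. The coefficient on the left then vanishes only at the two poles of the horizon. Away from them, $\nu$ is smooth and even in $\xi$ and $\theta$. At the poles $\nu$ is bounded and the source in Eq.~\eqref{nu2} is smooth, so the singularities are removable.

On the axis, Eq.~\eqref{nu1} gives $\partial_\xi\nu=2\partial_\xi U$. Both functions vanish at infinity, so $\nu=2U$ on both halves of the axis. This is the condition for the metric~\eqref{ansatz} to have no conical singularity. The potential $A$ is smooth there because $B\propto\sigma$, and there is no magnetic charge.

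At $\xi=0$, Eq.~\eqref{nu1} gives $\nu=\nu_H$, a constant. With $\bar\varphi=\varphi-\Omega_Ht$, the $(t,r)$ part of the metric is
\[
e^{-2U}\left[-fdt^2+e^{2\nu_H}\frac{dr^2}f+\frac{e^{2\nu}-e^{2\nu_H}}{f}\,dr^2\right]\,.
\]
Everywhere else in the metric, and in $A-\Phi_Hdt$, the form $dt$ is multiplied by $\Delta$. Kruskal coordinates for the first two terms therefore extend all fields smoothly across $r=r_+$. This surface is a Killing horizon of $\partial_t+\Omega_H\partial_\varphi$, with surface gravity $e^{-\nu_H}(r_+-r_-)/(2r_+^2)>0$.

Finally, the metric differs from the flat one by ${\cal O}(r^{-3/4})$, each derivative gains a power of $1/r$, and the energy density is ${\cal O}(r^{-7/2})$. The spacetime is asymptotically flat, with finite ADM mass. This completes the proof of the statement in Section~\ref{sec:new}.

\begin{thebibliography}{99}

\bibitem{PQ} R.~D. Peccei and H.~R. Quinn, Phys. Rev. Lett. {\bf 38}, 1440 (1977).

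\bibitem{Axiverse} A.~Arvanitaki, S.~Dimopoulos, S.~Dubovsky, N.~Kaloper and J.~March-Russell, Phys. Rev. {\bf D81}, 123530 (2010), [0905.4720].

\bibitem{Ooguri} H.~Ooguri and M.~Oshikawa, Phys. Rev. Lett. {\bf 108}, 161803 (2012), [1112.1414].

\bibitem{NOP} S.~Nakamura, H.~Ooguri and C.-S. Park, Phys. Rev. {\bf D81}, 044018 (2010).

\bibitem{Donos} A.~Donos and J.~P. Gauntlett, JHEP {\bf 08}, 140 (2011), [1106.2004].

\bibitem{Boskovic} M.~Bo\v{s}kovi\'c, R.~Brito, V.~Cardoso, T.~Ikeda and H.~Witek, Phys. Rev. {\bf D99}, 035006 (2019), [1811.04945].

\bibitem{Burrage} C.~Burrage, P.~G.~S. Fernandes, R.~Brito and V.~Cardoso, Class. Quant. Grav. {\bf 40}, 205021 (2023), [2306.03662].

\bibitem{Costa} E.~dos Santos Costa Filho, 2601.00066.

\bibitem{Horowitz} G.~T. Horowitz, M.~Kolanowski, G.~N. Remmen and J.~E. Santos, 2605.30411.

\bibitem{DeFelice} A.~De Felice and S.~Tsujikawa, 2402.08868.

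\bibitem{Takahashi} T.~Takahashi, H.~Motohashi and K.~Takahashi, 2609.34401.

\bibitem{Zhao} J.~Zhao, A.~De Felice and S.~Tsujikawa, 2611.18117.

\bibitem{Pope} C.~N. Pope, D.~O. Rohrer and B.~F. Whiting, 2508.04589.

\bibitem{Moncrief} V.~Moncrief, Phys. Rev. {\bf D10}, 1057 (1974); {\bf D12}, 1526 (1975).

\bibitem{Chandra} S.~Chandrasekhar, {\em The Mathematical Theory of Black Holes} (Oxford University Press, 1983).

\bibitem{IK} A.~Ishibashi and H.~Kodama, Prog. Theor. Phys. {\bf 110}, 901 (2003).

\bibitem{KT} M.~Kimura and T.~Tanaka, Class. Quant. Grav. {\bf 36}, 055005 (2019).

\bibitem{Durkee} M.~Durkee and H.~S. Reall, Phys. Rev. {\bf D83}, 104044 (2011), [1012.4805].

\bibitem{Hollands} S.~Hollands and A.~Ishibashi, Commun. Math. Phys. {\bf 339}, 949 (2015), [1408.0801].

\bibitem{CCH} P.~T. Chru\'sciel, J.~L. Costa and M.~Heusler, Living Rev. Rel. {\bf 15}, 7 (2012), [1205.6112].

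\bibitem{Weinstein} G.~Weinstein, Commun. Pure Appl. Math. {\bf 43}, 903 (1990); Commun. Part. Diff. Eq. {\bf 21}, 1389 (1996).

\bibitem{Galtsov} D.~V. Gal'tsov and O.~V. Kechkin, Phys. Rev. {\bf D50}, 7394 (1994).

\bibitem{Sudarsky} D.~Sudarsky and R.~M. Wald, Phys. Rev. {\bf D47}, R5209 (1993).

\bibitem{Brodbeck} O.~Brodbeck, M.~Heusler, N.~Straumann and M.~Volkov, Phys. Rev. Lett. {\bf 79}, 4310 (1997).

\bibitem{KKN} B.~Kleihaus, J.~Kunz and F.~Navarro-L\'erida, Phys. Rev. {\bf D69}, 081501 (2004).

\bibitem{KN} J.~Kunz and F.~Navarro-L\'erida, Phys. Rev. Lett. {\bf 96}, 081101 (2006).

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).

\bibitem{CSR} O.~Chodosh and Y.~Shlapentokh-Rothman, Commun. Math. Phys. {\bf 356}, 1155 (2017).

\end{thebibliography}

\end{document}
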